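# Complex leaves near a Hopf manifold, without compactification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Meersseman, Nicolau and Verjovsky state that, for certain foliations with complex leaves, the compact leaf is a Hopf manifold exactly when the nearby leaves have a standard end. We give a direct proof, at full strength, that a Hopf leaf forces standard ends. We prove the converse only when the universal cover of the compact leaf is a punctured weighted homogeneous hypersurface. We also show that the unrestricted converse would settle the problem of compactifying $\mathbb C^n$ by a smooth divisor, with no Kähler hypothesis.

## 0. Introduction

Consider a smooth codimension-one foliation $(X,\mathcal F)$ whose leaves are complex manifolds of dimension $n\ge3$.

**Differentiable hypothesis.** Some leaf $L$ is diffeomorphic to $S^{2n-1}\times S^1$ and has contracting holonomy.

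In [MNV] the holonomy is also assumed $C^\infty$-flat, which we do not need. The leaf $L$ is a *Hopf manifold* if its universal cover $\tilde L$ is biholomorphic to $\mathbb C^n\setminus\{0\}$. For a neighbourhood $V$ of $L$, a leaf of $\mathcal F|_V$ has

- *type $0$* if it is biholomorphic to $U\setminus\{0\}$, with $U\subset\mathbb C^n$ a bounded domain containing $0$, and approaches $L$ at the puncture;
- *type $\infty$* if it is biholomorphic to $\mathbb C^n\setminus K$, with $K\ni0$ compact, and approaches $L$ at infinity.

The main result of [MNV] consists of two implications. The first theorem below is their Théorème 2 in full.

**Theorem A.** *Under the differentiable hypothesis, suppose that $L$ is a Hopf manifold. Then, in some neighbourhood of $L$, the non-compact leaves all have type $0$ or all have type $\infty$.*

**Theorem B (partial converse).** *Under the differentiable hypothesis, suppose that $\tilde L\cong\{P=0\}\setminus\{0\}$, where $P$ is a weighted homogeneous polynomial on $\mathbb C^{n+1}$, with positive weights and no critical point outside $0$. If one leaf near $L$ has type $0$ or $\infty$, then $L$ is a Hopf manifold.*

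**Corollary.** *In that case all non-compact leaves near $L$ have the same type.*

Théorème 1 of [MNV] is Theorem B without the assumption on $\tilde L$. **I do not prove that unrestricted statement, so this note falls short of the full equivalence.** The assumption covers the Hopf and Brieskorn–Van de Ven manifolds, which are all the examples considered in [MNV].

Both implications are deduced in [MNV] from a compactification lemma taken from [MV]. For Theorem A, that proof also uses pseudo-triviality of deformations, a CR surgery and the rigidity of $\mathbb P^n$. We keep only pseudo-triviality, and prove it in Section 2. A leaf is cut into shells, and Hartogs' theorem turns the gluing maps into contractions of a ball, as in Kato's work on spherical shells [Ka]. Composing these contractions uniformizes the leaf.

Section 6 explains the difficulty of the general converse. It also shows that the direction of the compactification lemma used for it fails for compact leaves of arbitrary topology.

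## 1. Differentiable preliminaries

A foliation near a compact leaf is smoothly conjugate to the suspension of its holonomy [CL, Chapter IV]. So a neighbourhood of $L$ is the quotient of an invariant neighbourhood of $\tilde L\times\{0\}$ in $\tilde L\times\mathbb R$ by
$$(z,t)\longmapsto(g(z),h(t)).$$
Here $g$ generates the deck group of $\tilde L$, and one of $h,h^{-1}$ strictly decreases $|t|$ for $t\neq0$. If $L$ is a boundary leaf, take $t\ge0$ throughout.

Let $J_t$ be the complex structure of the slice at height $t$. We use two facts.

1. Near any compact subset of $\tilde L$, the structure $J_t$ is defined for small $t$ and depends smoothly on $t$.
2. The map $g$ is holomorphic from $J_t$ to $J_{h(t)}$.

Suppose that $L$ is Hopf. By Hartogs' theorem, $g$ extends to an automorphism of $\mathbb C^n$ fixing $0$. As $g$ is a shift of the cylinder $S^{2n-1}\times\mathbb R$, we may choose the generator so that $g^k\to0$ locally uniformly.

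By the Poincaré–Dulac theorem (see [Be]), there are global coordinates in which $g$ commutes with the semisimple part $\operatorname{diag}(\lambda_1,\dots,\lambda_n)$ of $dg(0)$. Then $g$ and $g^{-1}$ contain only monomials $z^\alpha e_i$ with $\lambda^\alpha=\lambda_i$. In particular they are polynomial and commute with
$$\tau_s(z)=(s^{w_1}z_1,\dots,s^{w_n}z_n),\qquad w_i=-\log|\lambda_i|>0,\quad s>0.$$
Fix a Hermitian norm and an open ball $B$ centred at $0$ such that $\|dg\|<1$ on $5\bar B$.

## 2. Deformations of a shell

The next statement corresponds to [MNV, Corollaire 3], and also follows from Hamilton's stability theorem [Ha]. We prove it by combining H. Cartan's Laurent series solution of the Cousin problem with Newton's iteration.

**Proposition 1.** *Let $\tilde L=\mathbb C^n\setminus\{0\}$, $n\ge3$, and let $K\subset\tilde L$ be compact. For small $t$ there are $J_t$-holomorphic maps $\phi_t$, from a fixed neighbourhood of $K$ to $\mathbb C^n$, that tend to the identity in $C^1$ as $t\to0$.*

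*Proof.* For $S\subset\{1,\dots,n\}$ put
$$U_S(r)=\{z:\ |z_j|<r\text{ for all }j,\quad |z_j|>1/r\text{ for }j\in S\}.$$
Choose $R>1$ with $K\subset\bigcup_iU_i(R)$. The constants $C$ depend only on $n$ and $R$.

*Initial charts.* The function $\psi=\sum|z_j|^2+|z_i|^{-2}$ is a strictly plurisubharmonic exhaustion of $\{z_i\ne0\}$. Take a sublevel set $D\supset\overline{U_i(3R)}$. For small $t$, the form $\omega_t=\sqrt{-1}\,\partial_t\bar\partial_t\psi$ is positive near $\bar D$, so $(D,J_t)$ is Stein. Moreover $a\omega_t+\operatorname{Ric}\omega_t\ge\omega_t$ for a fixed constant $a$.

Under these conditions Hörmander's theorem [De, VIII.6] solves $\bar\partial_tu_j=\bar\partial_tz_j$ with
$$\int_D|u_j|^2e^{-a\psi}\omega_t^n\le\int_D|\bar\partial_tz_j|^2e^{-a\psi}\omega_t^n.$$
Since $\bar\partial_tz_j\to0$ smoothly, interior elliptic estimates give $u_j\to0$ in $C^\infty_{\rm loc}(D)$. Thus $x_i=(z_j-u_j)_j$ is a $J_t$-holomorphic chart on $U_i(3R)$ that tends to the identity. The transitions
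$$\gamma_{ij}=x_i\circ x_j^{-1}=\mathrm{id}+c_{ij}$$
are holomorphic on $U_{ij}(2R)$, and $c_{ij}\to0$ uniformly.

*Improving the charts.* Suppose that $|c_{ij}|\le\varepsilon$ on $U_{ij}(r)$, that $R\le r-4\delta<r\le2R$, and that $\varepsilon\delta^{-n-1}$ is small. The relation $\gamma_{ij}\gamma_{jl}=\gamma_{il}$ and Cauchy's estimates give
$$e_{ijl}:=c_{ij}+c_{jl}-c_{il}=c_{ij}-c_{ij}\circ\gamma_{jl},\qquad |e_{ijl}|\le C\varepsilon^2/\delta\ \text{ on }U_{ijl}(r-\delta).$$

For $u$ holomorphic on $U_I(r)$, let $\Pi_Su$ be the sum of the terms of its Laurent series whose negative exponents occur exactly at the indices in $S$. This is zero unless $S\subset I$, and it is holomorphic on $U_S(r)$. The coefficient of $z^\alpha$ is bounded by $r^{-\sum|\alpha_j|}\sup|u|$, so
$$|\Pi_Su|\le(r/\delta)^n\sup|u|\quad\text{on }U_S(r-\delta).$$

Because $n\ge3$, for each $S$ with $|S|\le2$ we can choose an index $l(S)\notin S$. Set
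$$b_i=\sum_{|S|\le2}\Pi_S\,c_{i\,l(S)}.$$
Only sets $S\subset\{i\}$ contribute. Hence $b_i$ is holomorphic and bounded by $C\varepsilon\delta^{-n}$ on $U_i(r-\delta)$. Likewise only sets $S\subset\{i,j\}$ contribute to
$$c_{ij}+b_j-b_i=\sum_{|S|\le2}\Pi_S\,e_{ij\,l(S)},$$
which is therefore bounded by $C\varepsilon^2\delta^{-n-1}$ on $U_{ij}(r-2\delta)$.

By the contraction principle, $\beta_i=\mathrm{id}-b_i$ has an inverse on $U_i(r-4\delta)$. Replace $x_i$ by $\beta_i\circ x_i$. If $y\in U_{ij}(r-4\delta)$, then $z=\beta_j^{-1}(y)$ lies in $U_{ij}(r-3\delta)$, and the new transitions satisfy
$$|\gamma'_{ij}(y)-y|=|c_{ij}(z)+b_j(z)-b_i(z+c_{ij}(z))|\le C\varepsilon^2\delta^{-n-1}.$$

*Convergence.* Iterate from $r=2R$ with $\delta_m=2^{-m}R/16$, $m\geq 0$. The radii stay above $3R/2$, and $\eta_m=\varepsilon_m\delta_m^{-n-1}$ satisfies $\eta_{m+1}\le C\eta_m^2$. For small $t$ the iteration therefore continues indefinitely, and the corrections have total size $O(\varepsilon_0)$.

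The charts converge on the sets $U_i(R)$ to $J_t$-holomorphic maps that agree on overlaps. These define $\phi_t$. Cauchy's estimates, applied in the initial charts, give $C^1$ convergence near $K$. ∎

## 3. Sequences of contractions

Let $g$ and $B$ be as in Section 1. The following is a version of Peters' theorem on perturbed basins [Pe], for the abstract basins of Fornæss and Stensønes [FS]. Conjugating to polynomial automorphisms is the usual method (see [AM]), and the polynomials are the sub-resonant ones of [GK], with constant terms allowed. Here the conjugacy comes from one application of the implicit function theorem.

**Proposition 2.** *There is $\eta>0$ with the following property. If $f_k:3B\to3B$, $k\ge0$, are holomorphic and $\sup|f_k-g|<\eta$, then there are injective holomorphic maps $\Phi_k:2B\to\mathbb C^n$ with*
$$\Phi_{k+1}\circ f_k=\Phi_k,\qquad\bigcup_k\Phi_k(\tfrac12B)=\mathbb C^n.$$

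*Proof.* Give $z^\alpha e_i$ the weight $\langle\alpha,w\rangle-w_i$. The Banach space $\mathcal H$ of bounded holomorphic maps $3B\to\mathbb C^n$ splits as $\mathcal P\oplus\mathcal Q$. Here $\mathcal P$ is spanned by the finitely many monomials of weight $\le0$, and the Taylor series of elements of $\mathcal Q$ contain only positive weights. The space $\mathcal P$ is closed under composition and contains $g^{\pm1}$.

*The conjugacy.* We seek bounded sequences $p_k\in\mathcal P$ and $q_k\in\mathcal Q$ with
$$(g^{-1}+p_k)\circ(\mathrm{id}+q_{k+1})\circ f_k-(\mathrm{id}+q_k)=0.\tag{1}$$
The images of the $f_k$ lie in a fixed compact subset of $3B$. By Cauchy's estimates, the left side is a $C^1$ map
$$\ell^\infty(\mathcal H)\times\ell^\infty(\mathcal P)\times\ell^\infty(\mathcal Q)\to\ell^\infty(\mathcal H)$$
near its zero $(f,p,q)=(g,0,0)$. Its differential in $(p,q)$ there is
$$(p,q)\longmapsto(p_k\circ g+\mathcal Aq_{k+1}-q_k)_k,\qquad\mathcal Aq=(dg)^{-1}(q\circ g).$$

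The map $p\mapsto p\circ g$ is an automorphism of $\mathcal P$. The operator $\mathcal A$ preserves $\mathcal Q$, because $g$ commutes with $\tau_s$, and it is compact by Montel's theorem.

If $\mathcal Aq=\mu q$ with $0\ne q\in\mathcal Q$, then the part of $q$ of lowest ordinary degree is an eigenvector for pull-back by $dg(0)$. Hence $\mu=\lambda^\alpha/\lambda_i$ for a monomial of positive weight, and $|\mu|<1$. So $\mathcal A|_{\mathcal Q}$ has spectral radius less than $1$. For $v\in\ell^\infty(\mathcal Q)$, the equation $q_k-\mathcal Aq_{k+1}=v_k$ then has the unique bounded solution $q_k=\sum_{m\ge0}\mathcal A^mv_{k+m}$.

The differential is thus invertible, and (1) has a solution that tends to $0$ with $\eta$. Put $S_k=g^{-1}+p_k$ and $H_k=\mathrm{id}+q_k$. For small $\eta$, each $H_k$ is injective on $2B$, and $H_k(\frac12B)\supset\frac14B$.

Composition with $S_k$ acts on the finite-dimensional space of polynomials of weighted degree $\le w_i$. This action is invertible, being close to composition with $g^{-1}$. So there is $T_k\in\mathcal P$, close to $g$, with $T_kS_k=\mathrm{id}$. The identity theorem gives $S_kT_k=\mathrm{id}$ as well. The maps
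$$\Phi_k=S_0\circ\dots\circ S_{k-1}\circ H_k$$
are therefore injective on $2B$, and (1) gives $\Phi_{k+1}f_k=\Phi_k$.

*Exhaustion.* Let $N(z)=\max|z_i|^{1/w_i}$, so that $N\circ\tau_s=sN$. Choose $\rho>0$ with $\{N\le\rho\}\subset\frac14B$, and then $m$ with $N\circ g^m\le\rho/4$ on this set.

Conjugation $T\mapsto\tau_s^{-1}T\tau_s$ with $s\ge1$ fixes $g^m$ and does not increase the modulus of any coefficient of an element of $\mathcal P$. Hence, for $T\in\mathcal P$ near $g^m$, all these conjugates send $\{N\le\rho\}$ into $\{N\le\rho/2\}$. Equivalently,
$$N(Tz)\le\tfrac12\max(N(z),\rho)\qquad(z\in\mathbb C^n).$$
For small $\eta$ this applies to every composite of $m$ consecutive maps $T_k$. So each $z$ satisfies $T_{k-1}\cdots T_0(z)\in\frac14B$ for some $k$, and then $z\in\Phi_k(\frac12B)$. ∎

## 4. Proof of Theorem A

*The neighbourhood.* Put $A=\bar B\setminus g(B)$; the shells $g^{-k}(A)$ cover $\mathbb C^n\setminus\{0\}$. Define
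$$E=B\setminus\{0\}\ \text{ if $h$ expands},\qquad E=\mathbb C^n\setminus\bar B\ \text{ if $h$ contracts}.$$
In both cases every point of $E\times(-\varepsilon,\varepsilon)$ is equivalent to a point of $A\times(-\varepsilon,\varepsilon)$. For small $\varepsilon$, the former set therefore projects onto an open neighbourhood $V$ of $L$.

Each slice $E\times\{t\}$ with $t\neq0$ projects injectively. Along an orbit of $h$, the images of these slices are nested and increase with $|t|$. So every non-compact leaf of $\mathcal F|_V$ is a copy of $(E,J_t)$ for some $0<|t|<\varepsilon$.

*The gluing maps.* Apply Proposition 1 to $K=5\bar B\setminus g(\frac12B)$. Using a cut-off outside $K$, extend $\phi_t$ to a diffeomorphism of $\mathbb C^n$ that is $C^1$-close to the identity.

The map $\phi_{h(t)}\circ g\circ\phi_t^{-1}$ is holomorphic on $4B\setminus\frac23\bar B$. By Hartogs' theorem, its restriction to this shell extends to a holomorphic map $f_t$ on $4B$. By the maximum principle, $f_t\to g$ uniformly as $t\to0$.

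Shrink $\varepsilon$ so that the following hold for $|t|<\varepsilon$:

- On $3B$, the map $f_t$ is injective, is within $\eta$ of $g$, and has Lipschitz constant at most a fixed $\kappa<1$.
- It maps each of $2B$ and $3B$ into itself.
- The domain $B_t=\phi_t(B)$ satisfies $\frac34B\subset B_t\Subset2B$.

The bounded domains $f_t(B_t)$ and $\phi_{h(t)}(gB)$ have the same boundary sphere, so they coincide. Thus
$$f_t(B_t)\Subset B_{h(t)},\qquad \phi_{h(t)}(A)=\bar B_{h(t)}\setminus f_t(B_t).\tag{2}$$

*The uniformization.* Fix $t$, and write $\phi_k,f_k,B_k$ for the objects at height $h^k(t)$. We use $k\le0$ if $h$ expands and $k\ge0$ if $h$ contracts.

In each case there are injective holomorphic maps $\Phi_k:2B\to\mathbb C^n$ with $\Phi_{k+1}f_k=\Phi_k$. In the first, take $\Phi_0=\mathrm{id}$ and $\Phi_k=f_{-1}\circ\dots\circ f_k$. In the second, use Proposition 2.

Put $D_k=\Phi_k(B_k)$, so that $D_{k-1}\Subset D_k$. On each shell $g^{-k}(A)$ meeting $E$, define
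$$F=\Phi_k\circ\phi_k\circ g^k.$$
This formula is $J_t$-holomorphic near the shell. Consecutive formulas agree near their common boundary, because $\phi_{k+1}g=f_k\phi_k$ near $\partial B$. By (2), $F$ maps $g^{-k}(A)$ bijectively onto $\bar D_k\setminus D_{k-1}$.

If $h$ expands, then $\operatorname{diam}D_k=O(\kappa^{|k|})$, so the $D_k$ shrink to a point $p$. Hence $F$ is a biholomorphism from $(E,J_t)$ onto $D_0\setminus\{p\}$.

If $h$ contracts, the $D_k$ exhaust $\mathbb C^n$ by Proposition 2. Hence $F$ is a biholomorphism onto $\mathbb C^n\setminus\bar D_0$.

Finally, the $k$-th shell is identified in $X$ with $A\times\{h^k(t)\}$, which approaches $L$ as $|k|\to\infty$. After a translation, every leaf has type $0$ in the first case and type $\infty$ in the second. ∎

## 5. Proof of Theorem B

Let $W=\{P=0\}$, and let $\Sigma$ be its intersection with the unit sphere. We use three classical results.

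- **Tanaka [Ta].** Let $\Sigma_t$ be a smooth family of compact strongly pseudoconvex CR manifolds of dimension $\ge5$, with vanishing Kohn–Rossi group $H^{0,1}(\Sigma_0)$. Every CR embedding of $\Sigma_0$ in $\mathbb C^N$ is the limit as $t\to0$, in any given $C^k$ norm, of CR embeddings of $\Sigma_t$.
- **Yau [Ya].** The link of an isolated hypersurface singularity of dimension $n\ge3$ has $H^{0,1}=0$.
- **Milnor [Mi].** For small $c\neq0$, the part $W_c$ of $\{P=c\}$ in the closed unit ball has Euler characteristic $1+(-1)^n\mu$, where $\mu>0$ if $dP(0)=0$.

Take a connected, relatively compact open set $O\subset\tilde L$ that contains $\Sigma$ and projects onto $L$. The given leaf accumulates on $L$, so it contains copies of $(O,J_t)$ for arbitrarily small $t\ne0$. Fix such a $t$. Since the leaf is a domain in $\mathbb C^n$, the hypersurface $\Sigma\subset(O,J_t)$ becomes the boundary of a bounded domain $\Omega\subset\mathbb C^n$.

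As $\tilde L\cong\Sigma\times\mathbb R$, the manifold $\Sigma$ is a homology sphere. By Alexander duality, $\Omega$ is acyclic. Looking at a point of $\partial\Omega$ farthest from the origin shows that $\Omega$ lies on the pseudoconvex side of $\Sigma$. This is the side of the vertex of $W$.

By Tanaka and Yau, there is a CR map $G:\partial\Omega\to\mathbb C^{n+1}$ that is $C^2$-close to the inclusion of $\Sigma$. By the Hartogs–Bochner theorem, it extends holomorphically to $\Omega$, and the extension is $C^1$ on $\bar\Omega$. Along $\Sigma$, the complex linear map $dG$ is determined by its restriction to $T\Sigma$. It is therefore close to the inclusion $TW\subset\mathbb C^{n+1}$.

The set where $dG$ is not injective is thus a compact analytic subset of $\Omega$, hence finite. On the other hand, the $(n+1)\times n$ matrices of rank less than $n$ have codimension $2$. So every component of this set has dimension at least $n-2>0$. The set is empty, and $G$ is an immersion.

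The tangent hyperplanes of $G$ and of $W_c$ nearly agree along their boundaries. After a small homotopy, they define a rank $n$ subbundle $\mathcal E$ of the trivial bundle $\mathbb C^{n+1}$ over the closed oriented manifold $\bar\Omega\cup_\Sigma(-W_c)$. The outward normal directions match along $\Sigma$, so the Poincaré–Hopf theorem gives
$$\int c_n(\mathcal E)=\chi(\bar\Omega)-\chi(W_c)=(-1)^{n+1}\mu.$$

The line bundle $Q=\mathbb C^{n+1}/\mathcal E$ is trivial on the acyclic set $\bar\Omega$, and is trivialized by $dP$ on $W_c$. Since $H^1(\Sigma,\mathbb Z)=0$, Mayer–Vietoris gives $c_1(Q)=0$. Hence $c_n(\mathcal E)=(-c_1(Q))^n=0$, and $\mu=0$.

So $P$ has a linear term in some variable. By weighted homogeneity, that variable occurs in no other monomial. Thus $W$ is a graph over $\mathbb C^n$, and $L$ is Hopf. ∎

The Corollary now follows from Theorem A.

## 6. The general converse versus compactifications of $\mathbb C^n$

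We adapt a construction of Meersseman and Verjovsky [MV, §1.3]. Let $\theta$ be a smooth odd homeomorphism of $\mathbb R$, with $\theta'>0$ away from $0$ and $\theta(t)=\exp(-e^{1/t})$ for small $t>0$. Put $h=\theta^{-1}(\theta/e)$. Then $h(t)=1/\log(1+e^{1/t})$ for small $t>0$, so $h$ is contracting and $h-\mathrm{id}$ is flat at $0$.

Let $\sigma:M\to\mathbb C$ be a holomorphic submersion with connected fibres. Let $a$ be an automorphism of $M$ generating a free proper action, with $\sigma\circ a=\sigma/e$ and $L=\sigma^{-1}(0)/\langle a\rangle$ compact. Then
$$X=\{(x,t):\sigma(x)=\theta(t)\}/\langle(a,h)\rangle\tag{3}$$
is foliated by $L$ and by copies of $\sigma^{-1}(1)$. The holonomy of $L$ is $h$.

**Proposition 3.** *Assume Théorème 1 of [MNV] in full. Let $Z$ be a connected compact complex manifold of dimension $n\ge3$, and $Y\subset Z$ a smooth hypersurface with $Z\setminus Y\cong\mathbb C^n$. Then $Y\cong\mathbb P^{n-1}$.*

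*Proof.* Let $M$ be $\mathcal O(-Y)$ minus its zero section. The canonical section of $\mathcal O(Y)$ defines a submersion $\sigma:M\to\mathbb C$, linear on the fibres. Let $a$ be multiplication by $1/e$.

In (3), the non-compact leaves are copies of $Z\setminus Y$ and have type $\infty$ near $L$. Moreover $L$ is diffeomorphic to $\Sigma\times S^1$, where $\Sigma$ bounds a tubular neighbourhood of $Y$.

The end of $\mathbb C^n$ is $\Sigma\times[0,\infty)$. Hence $\Sigma$ is simply connected and bounds a compact contractible manifold. By the h-cobordism theorem, $\Sigma$ is diffeomorphic to $S^{2n-1}$. The assumed theorem now gives $\sigma^{-1}(0)\cong\mathbb C^n\setminus\{0\}$.

The free $\mathbb C^*$-action on this space extends over $0$ by Hartogs' theorem, and is linearizable near $0$ by Cartan's theorem. Its weights are $\pm1$ by freeness. They have the same sign, because $\mathbb R_{>0}$ acts by translations on $\Sigma\times\mathbb R$. The orbit space $Y$ is therefore $\mathbb P^{n-1}$. ∎

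This conclusion is the conjecture of Van de Ven and Brenton–Morrow. Li and Zhou proved it in 2024 for Kähler $Y$, using symplectic homology [LZ]. I know of no independent proof without that hypothesis. An orbifold analogue is still stated as a conjecture in [GS].

To prove the converse, [MNV] transfers a compactification of the end of a nearby leaf to $\tilde L$. The next example shows that flat contracting holonomy alone does not justify this step.

**Example.** Let $M\subset\mathbb P^1\times\mathbb P^2\times\mathbb C_s\times\mathbb C^*_\zeta$ be defined by
$$x_0^2y_0+x_1^2y_1+s\,x_0x_1y_2=0.$$
Take $\sigma=s$, and let $a$ act by $(y_2,s,\zeta)\mapsto(ey_2,s/e,2\zeta)$. This uses the classical degeneration of $H=\mathbb P^1\times\mathbb P^1$ to the Hirzebruch surface $\mathbb F_2$. The non-compact leaves of (3) are $H\times\mathbb C^*$, and their end $\zeta\to0$, which approaches $L$, is compactified by $H$.

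Suppose that the same end of $\sigma^{-1}(0)=\mathbb F_2\times\mathbb C^*$ were compactified by $H$. Then $\zeta$ would extend and vanish on $H$ to some order $m$. Since $H$ is simply connected, $\zeta$ would have an $m$-th root near $H$. Its fibres are connected, so $m=1$. Thus $\mathbb F_2$ would be an arbitrarily small deformation of the rigid surface $H$, which is impossible.

Here $L$ is not diffeomorphic to $S^5\times S^1$, so the example does not refute Théorème 1 of [MNV]. It shows that a proof of the transfer must use more, such as the topology of $L$ or the particular compactifying manifold.
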